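# Collective excitations of moving anisotropic Bose-Einstein condensates in parabolic traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound waves in an anisotropic Thomas-Fermi condensate are known to separate in elliptic coordinates when the condensate is at rest. We show that for planar and for infinitely elongated condensates separability survives far from equilibrium, in coordinates which mix space and time. This covers every vortex-free scaling motion in a circular trap of arbitrary time dependence, including free expansion, and every steady rotation in an anisotropic trap. We give a complete set of mode functions and an algebraic stability criterion. A non-rotating quadrupole oscillation is unstable to waves of degree three exactly when its aspect ratio exceeds $\sqrt{68/3}$, and it is unstable to waves of some degree for an open dense set of amplitudes.

## I. Introduction

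The low-lying excitations of a large trapped condensate are sound waves on a parabolic density profile. Stringari [1] derived their wave equation and solved it for spherical traps. Csordás and Graham [2] solved it for arbitrary anisotropy by separation in elliptic coordinates. Their modes are products of quadrics, and their solution assumes that the condensate is in equilibrium.

A condensate which is quenched, stirred or released instead performs a scaling motion, remaining an ellipsoid with time-dependent axes [3–5]. In the plane these motions coincide with irrotational elliptical solutions of the shallow-water equations, which in a circular trap are integrable by quadratures [6]. Less is known about the waves they carry. Sinha and Castin [7] observed that polynomials of each degree obey a closed linear system, and found instabilities by solving it numerically for low degrees. Ripa [8] studied polynomial perturbations of steadily rotating shallow-water ellipses. Exact scaling laws are known for some phonons of an axially symmetric expansion [9]. We know of no solution for all modes of a condensate whose anisotropy changes in time.

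In this paper we give such a solution for two families of planar motions:

- (A) all scaling motions in a circular trap whose strength is any function of time, including zero;
- (B) all steady rotations of an elliptical condensate in a rotating anisotropic trap [10].

Family (A) includes large quadrupole oscillations, with or without angular momentum, and the expansion from an anisotropic trap. The planar equilibrium problem of Ref. [2] is the zero-rotation limit of (B). The results also hold for infinitely elongated three-dimensional clouds. We do not solve the case of a moving cloud with three comparable axes.

Three known ideas enter. We reduce the problem to the circle of wave directions with the ridge polynomials of Logan and Shepp [11], a counterpart of the Fourier factorization found in equilibrium by Fliesser and Graham [12]. Our coordinates are an instance of the link between separable metrics and linearly degenerate systems [13]. The separated equation is solved by Hermite's method for the Lamé equation [14].

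In suitable units the density $\rho$ and velocity potential $\Phi$ satisfy, in the Thomas-Fermi approximation,
$$
\rho_t+\nabla\cdot(\rho\nabla\Phi)=0,\qquad 
\Phi_t+\tfrac12|\nabla\Phi|^2+\rho+\tfrac12\,x\cdot W(t)x=0 ,\tag{1.1}
$$
where the symmetric $2\times2$ matrix $W$ describes the trap. Put $x=\Lambda(t)y$ and $\Delta=\det\Lambda$. The scaling solutions occupy the disk $|y|<1$ and are given by
$$
\rho=\frac{1-y^2}{2\Delta},\qquad \nabla\Phi=\dot\Lambda\Lambda^{-1}x,\qquad 
\ddot\Lambda+W\Lambda=\frac{\Lambda^{-T}}{\Delta},\tag{1.2}
$$
with $\dot\Lambda\Lambda^{-1}$ symmetric. At fixed $y$, a perturbation $\psi=\delta\Phi$ obeys $\psi_t=-\delta\rho$ and $(\Delta\,\delta\rho)_t=-\Delta\,\nabla_x\cdot(\rho\nabla_x\psi)$. In the time $s=\int dt/\Delta$ this becomes
$$
\psi_{ss}=\nabla_y\cdot\big[(1-y^2)\,h(s)\nabla_y\psi\big],\qquad 
h=\tfrac12\Delta\,(\Lambda^T\Lambda)^{-1},\quad \det h=\tfrac14 .\tag{1.3}
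$$
This is the equation we shall solve. As in Ref. [2] we work with polynomials in $y$, which are dense in the Hilbert space of the problem.

## II. Motion of the shape

Let $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. For traceless $P$ the matrix $PJ$ is symmetric, and
$$JPJ=P^T,\qquad P^2=-\det P,\qquad PJP^T=(\det P)J .$$
For symmetric $h$ we have $hJ+Jh=(\operatorname{tr}h)J$ and $hJh=(\det h)J$.

In both families there is a real traceless matrix $P(s)$ such that
$$
h_s=-Ph-hP^T,\qquad P_s=2h-\operatorname{tr}h .\tag{2.1}
$$

**a. Circular traps.** Let $W$ be a multiple of the identity, and let $P$ be the traceless part of $\operatorname{adj}(\Lambda)\dot\Lambda$. Then $U=\Lambda/\sqrt\Delta$ satisfies $U_s=UP$. Since $h=\frac12(U^TU)^{-1}$, the first equation follows. By (1.2),
$$
\frac{d}{dt}\big[\operatorname{adj}(\Lambda)\dot\Lambda\big]=\det\dot\Lambda-W\Delta+(\Lambda^T\Lambda)^{-1},
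$$
whose traceless part gives the second. The trap has dropped out. Because the flow is irrotational, $Ph$ is symmetric.

**b. Rotating anisotropic traps.** In a trap rotating with frequency $\Omega_0$, a steady cloud with semi-axes $a_1,a_2$ has
$$\Lambda=e^{\Omega_0tJ}\operatorname{diag}(a_1,a_2)\,e^{-\Omega sJ},\qquad \Omega=\frac{2a_1^2a_2^2\,\Omega_0}{a_1^2+a_2^2},$$
where irrotationality fixes $\Omega$. Hence $h_s=\Omega[J,h]$. The identities above show that (2.1) holds with
$$
P=(h/\Omega-\Omega)J .\tag{2.2}
$$

**c. Conserved quantities.** For a complex parameter $u$ define
$$
L(u)=u^2+uPJ-h,\qquad M(u)=uJ-P .
$$
Comparing powers of $u$, one finds that (2.1) implies
$$
L_s=ML+LM^T .\tag{2.3}
$$
Since $M$ is traceless, the quartic
$$
p(u)=\det L(u)=u^4+p_3u^3+p_2u^2+p_1u+p_0,\qquad p_0=\tfrac14,\tag{2.4}
$$
is conserved. Its coefficients are $p_3=\operatorname{tr}PJ$, $p_2=\det P-\operatorname{tr}h$ and $p_1=-\operatorname{tr}JPh$. Conservation of $p_3$ and $p_2$ bounds $h$ and $P$, so the solutions of (2.1) exist for all $s$.

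In family (A) we have $p_1=0$, the coefficient $p_3$ is proportional to the angular momentum, and $E=-p_2$ measures the amplitude of the shape oscillation. For a non-rotating cloud, $\Lambda=\operatorname{diag}(a_1,a_2)$, let $\alpha$ be the largest aspect ratio of the oscillation. Evaluating $L$ at a turning point, where $P=0$, gives
$$
p(u)=\Big(u^2-\frac\alpha2\Big)\Big(u^2-\frac1{2\alpha}\Big),\qquad E=\tfrac12\big(\alpha+\alpha^{-1}\big).\tag{2.5}
$$

## III. Separation of the wave equation

Let $k=(\cos\vartheta,\sin\vartheta)$. Let $H_n$ be the space of homogeneous polynomials of degree $n$ in $k$. It is spanned by the $n+1$ harmonics $e^{im\vartheta}$, $m=-n,-n+2,\dots,n$. For $Y(\cdot,s)\in H_n$ put
$$
\psi(y,s)=\int_0^{2\pi}Y(\vartheta,s)\,U_n(k\cdot y)\,d\vartheta ,\tag{3.1}
$$
where $U_n$ is the Chebyshev polynomial of the second kind. For $Y=e^{im\vartheta}$ the leading part of $\psi$ is a nonzero multiple of $|y|^ne^{im\arg y}$. Every polynomial is therefore a unique sum of terms (3.1). The degree $n=0$ only gives $\psi=1$ and $\psi=s$, so we take $n\ge1$.

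Set $q=k\cdot hk$ and $N=n(n+2)$. With $\zeta=k\cdot y$, differentiation gives
$$
\nabla\cdot\big[(1-y^2)h\nabla U_n\big]+\partial_\vartheta(q\,\partial_\vartheta U_n)=q\big[(1-\zeta^2)U_n''-3\zeta U_n'\big]=-NqU_n .
$$
After integration by parts, (1.3) becomes
$$
Y_{ss}+\hat GY=0,\qquad \hat G=\partial_\vartheta q\,\partial_\vartheta+Nq .\tag{3.2}
$$
The operator $\hat G$ preserves $H_n$, because its matrix element from $m$ to $m\pm2$ is proportional to $N-m(m\pm2)$. We must thus find $2(n+1)$ independent solutions of (3.2) in $H_n$.

We introduce the two roots $u_+>0>u_-$ of
$$
F(u)\equiv k\cdot L(u)k=u^2+Au-q=(u-u_+)(u-u_-),\qquad A=k\cdot PJk .\tag{3.3}
$$
They take the place of the elliptic coordinates, but depend on both $\vartheta$ and $s$. Decomposing along $k$ and $Jk$, we have
$$
Lk=Fk+\tfrac12F_\vartheta Jk,\qquad M^Tk=\tfrac12A_\vartheta k-(u+A)Jk .\tag{3.4}
$$
Equation (2.3) then gives $F_s=A_\vartheta F-(u+A)F_\vartheta$. At $u=u_\pm$ we have $F=0$ and $u+A=-u_\mp$, so that $\partial_su_\pm=u_\mp\partial_\vartheta u_\pm$. In terms of the vector fields
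$$
X_\pm=u_\pm\partial_\vartheta-\partial_s
$$
this reads
$$
X_\pm u_\mp=0,\qquad X_\pm u_\pm=(u_\pm-u_\mp)\,\partial_\vartheta u_\pm=-F_\vartheta(u_\pm).\tag{3.5}
$$
By the first relation $X_+$ and $X_-$ commute. Hence $X_\pm=\partial/\partial\xi_\pm$ in global coordinates defined by
$$
d\vartheta=u_+d\xi_++u_-d\xi_-,\qquad ds=-d\xi_+-d\xi_- ,\tag{3.6}
$$
and $u_\pm$ depends on $\xi_\pm$ alone. Where $F=0$, Eq. (3.4) gives $\det L=-F_\vartheta^2/4$. Therefore
$$
(X_\pm u_\pm)^2=-4p(u_\pm),\qquad X_\pm^2u_\pm=-2p'(u_\pm).\tag{3.7}
$$
The second relation also holds if $u_\pm$ is constant, since then $L(u_\pm)=0$ and $p$ has a double zero there.

If one root is constant, the other obeys a transport equation with constant speed, and the shape rotates rigidly. We call such a motion *steady*. Otherwise the extrema of $u_+$ and $u_-$ are four distinct real zeros of $p$, and $u_\pm(\xi_\pm)$ are elliptic functions. We then call the motion *unsteady*.

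Expanding $X_\pm^2$ with (3.5) and $q=-u_+u_-$, we obtain
$$
\partial_s^2+\hat G=\frac{u_+\,(X_-^2+Nu_-^2)-u_-\,(X_+^2+Nu_+^2)}{u_+-u_-}.\tag{3.8}
$$
The wave equation is therefore $\hat K_+Y=\hat K_-Y$, with the commuting operators $\hat K_\pm=u_\pm^{-1}X_\pm^2+Nu_\pm$. It is separated by $Y=f_+(\xi_+)f_-(\xi_-)$, where
$$
X_\pm^2f_\pm+V(u_\pm)f_\pm=0,\qquad V(u)=Nu^2-\kappa u .\tag{3.9}
$$
The separation constant $\kappa$ is the eigenvalue of $\hat K_\pm$. It replaces the frequency, which is not conserved on an unsteady background.

## IV. Solution of the wave equation

Following Hermite, we look for a polynomial $w(u)=\sum_m w_mu^m$ of degree $n$ which is a product of two solutions of (3.9). Define
$$
C(u)=-4p\,(2ww''-w'^2)-4p'ww'+4Vw^2 .\tag{4.1}
$$
By (3.7), its value at $u_\pm$ is $2wX_\pm^2w-(X_\pm w)^2+4Vw^2$. Differentiating (4.1) shows that $C$ is a constant, which we call $c^2$, precisely if
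$$
pw'''+\tfrac32p'w''+\tfrac12p''w'=Vw'+\tfrac12V'w .
$$
The coefficient of $u^{n+1}$ in this equation vanishes identically. The remaining coefficients give, for $m=0,\dots,n$,
$$
\begin{aligned}
(m+\tfrac12)\,\kappa\,w_m={}&m\big[(n+1)^2-m^2\big]w_{m-1}-p_3\,m(m+\tfrac12)(m+1)\,w_m-p_2(m+1)^3w_{m+1}\\
&-p_1(m+1)(m+\tfrac32)(m+2)\,w_{m+2}-p_0(m+1)(m+2)(m+3)\,w_{m+3}.
\end{aligned}\tag{4.2}
$$
This is an eigenvalue problem for a *constant* banded matrix of order $n+1$. The coefficient of $w_{m-1}$ is nonzero for $1\le m\le n$. Hence every eigenvector has $w_n\ne0$ and is determined by $\kappa$ once we put $w_n=1$. Evaluating (4.1) at $u=0$ gives
$$
c^2=w_1^2-4w_0w_2-4p_1w_0w_1 .\tag{4.3}
$$

To build the modes, take a point $(z,r)$ on the curve $r^2=p(z)$ and a nonzero vector $\chi(s)$ with
$$
\chi_s=(zJ-P)\chi,\qquad L(z)J\chi=ir\chi .\tag{4.4}
$$
The matrix $LJ$ has eigenvalues $\pm ir$. By (2.3) and $M^TJ=-JM$ it obeys $(LJ)_s=[M,LJ]$, so the two conditions are compatible. For $\ell=k\cdot\chi$, Eq. (3.4) gives
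$$
F(z)\,\ell_\vartheta=\big(\tfrac12F_\vartheta(z)-ir\big)\ell,\qquad \ell_s=\tfrac12A_\vartheta\ell-(z+A)\ell_\vartheta .
$$
Thus $X_\pm\ln\ell=(z-u_\mp)\ell_\vartheta/\ell-\frac12A_\vartheta$. Inserting the factorization (3.3), we find
$$
X_\pm\ln\ell=\frac{\tfrac12X_\pm u_\pm+ir}{u_\pm-z}.\tag{4.5}
$$
In particular, $\ell$ is obtained by quadratures.

**a. The case $c\neq0$.** At each zero $z_j$ of $w$, Eq. (4.1) reads $c^2=4p(z_j)w'(z_j)^2$. The zeros are therefore simple, and $r_j=c/[2w'(z_j)]$ satisfies $r_j^2=p(z_j)$. With $\chi_j$ belonging to $(z_j,r_j)$, the mode function is
$$
\boxed{\;Y=\prod_{j=1}^n k\cdot\chi_j(s)\;}\tag{4.6}
$$
It clearly lies in $H_n$. We sum (4.5) over $j$ and use $1/w(u)=\sum_j[w'(z_j)(u-z_j)]^{-1}$ to get
$$
X_\pm\ln Y=\frac{X_\pm w(u_\pm)+ic}{2w(u_\pm)}.\tag{4.7}
$$
Hence $Y$ factorizes, and
$$
\frac{X_\pm^2Y}{Y}=\frac{2wX_\pm^2w-(X_\pm w)^2-c^2}{4w^2}=-V(u_\pm).
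$$
This is (3.9), valid at the zeros of the denominators by continuity. The two signs of $c$ give two independent solutions.

**b. The case $c=0$.** Let the motion be unsteady. Expanding $C=0$ about a zero $z$ of $w$ leaves two possibilities. If $p(z)=0$, the zero is simple. If $p(z)\ne0$, it is double, and the next order shows that the principal part of $1/w$ at $z$ is proportional to
$$
\frac1{(u-z)^2}+\frac{p'(z)}{2p(z)}\,\frac1{u-z}=\frac1r\,\partial_z\frac{r}{u-z}.\tag{4.8}
$$
Form the product (4.6) with one factor $\ell$ for each simple zero, where $r=0$, and both factors $\ell_{\pm r}$ for each double zero. This product $Y_1$ satisfies (4.7) with $c=0$, so it is a solution.

For the second solution we differentiate (4.5) along the curve. At a simple zero $r$ is a local parameter, and $X_\pm\partial_r\ln\ell=i/(u_\pm-z)$. At a double zero, $X_\pm\partial_z\ln(\ell_r/\ell_{-r})$ equals $2ir$ times (4.8) at $u=u_\pm$. By partial fractions, some linear combination $\Theta$ of these logarithmic derivatives satisfies
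$$X_\pm\Theta=1/w(u_\pm).$$
Reduction of order shows that $Y_2=Y_1\Theta$ solves (3.9). Each of its terms replaces one factor of $Y_1$ by another linear form in $k$, so $Y_2\in H_n$.

**c. Completeness.** Eigenfunctions of $\hat K_+$ with different $\kappa$ are linearly independent. We have therefore proved the following.

*If the $n+1$ eigenvalues of (4.2) are distinct, the two solutions belonging to each of them form a basis of all waves of degree $n$. For steady motions we also require $c\ne0$ for each eigenvalue.*

In family (A), at fixed $p_3$, these conditions hold for all but finitely many $E$. To see this, put $\kappa=\lambda\sqrt E$ and $w_m=E^{(n-m)/2}v_m$. As $E\to\infty$ the zeros of $p$ are distinct, and (4.2) tends to
$$
(m+\tfrac12)\lambda v_m=m\big[(n+1)^2-m^2\big]v_{m-1}+(m+1)^3v_{m+1}.\tag{4.9}
$$
This is similar to a symmetric tridiagonal problem with zero diagonal and off-diagonal elements $b_m$ given by
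$$
b_m^2=\frac{4m^4\,[(n+1)^2-m^2]}{4m^2-1}>0,\qquad m=1,\dots,n .
$$
Its spectrum is simple. The discriminants of (4.2) and of $p$ are therefore nonzero polynomials in $E$. Family (B) is treated in Sec. VI. At the exceptional parameters the evolution follows by continuity.

## V. Stability of oscillating condensates

For an unsteady motion put $T=\int_0^\pi d\vartheta/(u_+-u_-)$. By (3.6), the shift $\vartheta\to\vartheta+\pi$ changes $\xi_\pm$ by $\pm T$. Both equations (3.9) are thus Hill equations of period $T$.

The shift $\xi_+\to\xi_+-T$ advances $s$ by $T$ and changes $\vartheta$ by a constant, so the shape repeats up to a rotation. By (4.7), $f_+$ is a Floquet solution, and the mode grows exponentially in one direction of time exactly when its multiplier $\mu$ has $|\mu|\ne1$. For $c\ne0$,
$$
\ln|\mu|=\operatorname{Re}\Big[\frac{ic}{2}\ \mathrm{P.V.}\!\int_0^T\frac{d\xi_+}{w(u_+)}\Big],\tag{5.1}
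$$
and the two signs of $c$ give reciprocal multipliers. In a static trap $\Delta$ is bounded above and below, so exponential growth in $s$ is exponential growth in $t$.

**a. Algebraic criterion.** *Let the motion be unsteady and the eigenvalues of (4.2) distinct. A wave of degree $n$ grows exponentially if and only if some $\kappa$ is non-real, or is real with $c^2<0$. If all $\kappa$ are real with $c^2>0$, all waves of degree $n$ are bounded.*

If $\kappa$ is real and $c^2\ge0$, Eq. (4.7) gives $|Y|^2\propto|w(u_+)w(u_-)|$, which is bounded. For $c=0$ the second solution grows at most linearly, since $X_\pm\Theta$ is periodic.

If $|\mu|=1$, multiply (3.9) by $\bar f_+$ and integrate over a period. This gives $\operatorname{Im}\kappa\int u_+|f_+|^2d\xi_+=0$. A non-real $\kappa$ therefore has $|\mu|\neq1$.

If $\kappa$ is real and $c^2<0$, the right side of (4.7) is real, so $\mu$ is real. Suppose that $\mu=\pm1$. Because $Y(\vartheta+\pi)=(-1)^nY(\vartheta)$, both Hill equations then have monodromy matrix $\pm1$.

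Now add a small real constant $\varepsilon$ to $V$. This adds $\varepsilon(m+1)w_{m+1}$ to (4.2), and the construction of solutions of (3.9) is otherwise unchanged. The simple eigenvalue continues to a real $\kappa(\varepsilon)$ with $c^2<0$, so all multipliers stay real.

On the other hand, $dV/d\varepsilon=1-\kappa'(0)u\equiv\varphi(u)$ has a fixed sign on the range of $u_+$ or on that of $u_-$. For that equation, with a real fundamental system $g_1,g_2$, the monodromy is $\pm[1+\varepsilon B+O(\varepsilon^2)]$. Here $B$ is traceless, and by the Cauchy-Schwarz inequality
$$
\det B=\int\varphi g_1^2\int\varphi g_2^2-\Big(\int\varphi g_1g_2\Big)^2>0 .
$$
The multipliers are then non-real for small $\varepsilon\ne0$. This contradiction proves the criterion.

**b. Thresholds.** Consider a non-rotating oscillation (2.5) and $n=3$. Equation (4.2) gives
$$
w_2=\frac\kappa6,\qquad w_1=\frac{5\kappa^2-324E}{288},\qquad w_0=\frac{\kappa(\kappa^2-116E)}{576},
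$$
together with $\kappa^4-136E\kappa^2+1296E^2+1728=0$. Hence
$$
\kappa^2=68E\pm8\sqrt{52E^2-27},\qquad 
1296\,c^2=1208E^2+1917\mp220E\sqrt{52E^2-27}.\tag{5.2}
$$
For $E>1$ the four eigenvalues are real and distinct. The product of the two values of $1296\,c^2$ is $-81(816E^2-5041)(16E^2+9)$, and the value with the lower sign is positive. So $c^2<0$ occurs exactly for $E^2>5041/816$.

By (2.5), *waves of degree three are bounded for $1<\alpha<\alpha_3$, and some grow exponentially for every $\alpha>\alpha_3$, where*
$$
\alpha_3=\sqrt{68/3}\approx4.76 .\tag{5.3}
$$
If a condensate at rest is suddenly transferred to a circular trap, $\alpha$ is the frequency ratio of the initial trap.

*More generally, at any fixed $p_3$, each degree $n\ge3$ is unstable for all sufficiently large $E$.* The first two equations (4.9) give
$$v_1=\tfrac12\lambda v_0,\qquad v_2=\tfrac1{32}(3\lambda^2-4N)v_0,$$
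with $v_0\ne0$. Equation (4.3) then yields
$$
E^{1-n}c^2\to\tfrac18\,v_0^2\,(4N-\lambda^2).
$$
The largest $\lambda^2$ is at least $b_1^2+b_2^2=(28N-64)/5$. This exceeds $4N$ when $N>8$, that is, for $n\ge3$.

**c. Density of unstable amplitudes.** *For non-rotating oscillations, the values $\alpha>1$ at which some wave grows exponentially form an open dense set.*

Openness follows from the continuity of the multipliers. To prove density, fix a compact interval of values $\alpha>1$ and take $n$ large.

The function $u=u_+(\xi)$ oscillates once per period between $1/\sqrt{2\alpha}$ and $u_{\max}=\sqrt{\alpha/2}$, because $F(u)=0$ has at most two solutions $\vartheta$ modulo $\pi$. Since $p$ is even, $u_-$ is a translate of $-u$. The separated equations are therefore
$$
f_{\xi\xi}+u\,(Nu\mp\kappa)f=0 .\tag{5.4$\pm$}
$$
Let $D_\pm$ be the traces of their monodromy matrices.

For $\kappa\ge0$ the coefficient $V$ of (5.4−) is positive and satisfies $|V_\xi|/V\le2|u_\xi|/u$. The total variation of $\ln u$ over a period is $2\ln\alpha$. Differentiating $\sqrt V|f|^2+|f_\xi|^2/\sqrt V$ and the Prüfer angle $\arctan(\sqrt Vf/f_\xi)$ then gives
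$$
\big|\ln|\mu|\big|\le\ln\alpha,\qquad \Big|\,\nu-\int_0^T\!\sqrt V\,d\xi\,\Big|\le\ln\alpha ,\tag{5.5}
$$
where $\mu$ is a multiplier of (5.4−) and $\nu$ is its rotation number, the mean advance of the angle per period.

We first show that matching multipliers are enough to produce a polynomial wave. Let $\kappa\ge0$, and let $f_+$ and $f_-$ be Floquet solutions with multipliers $\mu$ and $(-1)^n\mu$. Then $Y=f_+f_-$ solves (3.2) and satisfies $Y(\vartheta+\pi)=(-1)^nY(\vartheta)$.

Let $Z$ be the part of $Y$ with harmonics $|m|\ge n+2$. Since $\hat G$ is symmetric and preserves $H_n$, the function $Z$ also solves (3.2). With $h=\operatorname{diag}(h_1,h_2)$,
$$
\hat G=\sum_i h_i\,k_i\big[\partial_\vartheta^2+(n+1)^2\big]k_i .
$$
Each term is nonpositive on these harmonics, and $h_i\ge1/(2\alpha)$. On them we thus have
$$\hat G\le\frac{\partial_\vartheta^2+N}{2\alpha}\le-\gamma^2,\qquad \gamma^2=\frac{n+2}{\alpha}.$$
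The $L^2$ norm of $Z$ consequently obeys $\|Z\|_{ss}\ge\gamma^2\|Z\|$ wherever it is nonzero. A nonzero $Z$ would grow at least like $\cosh\gamma s$ in one direction of time. By (5.5), however, its norm changes by at most a factor $\alpha$ per period. Once $\gamma T>\ln\alpha$ we conclude that $Z=0$, so $Y\in H_n$.

It remains to find $\alpha$ and $\kappa\ge0$ with $D_+=(-1)^nD_->2$. We use the following standard facts about Hill's equation with a positive weight [15].

- Equation (5.4+) has a largest periodic eigenvalue $\kappa_0$. We have $D_+=2$ there and $D_+>2$ for $\kappa>\kappa_0$.
- For (5.4−), $\nu$ is nondecreasing in $\kappa$, and the set where $\nu=l\pi$, for an integer $l\ge1$, is a closed interval $[\kappa_l',\kappa_l'']$. The quantity $(-1)^lD_-$ equals 2 at its ends and exceeds 2 inside. If the interval is a single point, the monodromy there is $(-1)^l$ times the identity.
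- The numbers $\kappa_0,\kappa_l',\kappa_l''$ depend continuously on $\alpha$.

The variational formula
$$\kappa_0=\max_f\frac{\int(Nu^2f^2-f_\xi^2)}{\int uf^2}$$
shows that $\kappa_0>0$ and that $\kappa_0/N\to u_{\max}$ as $n\to\infty$. At $\kappa=\kappa_0$, Eqs. (5.5) and (3.7) then give
$$
\frac{\nu}{\sqrt N}\to\int_0^T\!\sqrt{u(u+u_{\max})}\,d\xi
=\int_0^1\sqrt{\frac{1+(\alpha-1)\tau}{2+(\alpha-1)\tau}}\;\frac{d\tau}{\sqrt{\tau(1-\tau)}} .
$$
The right side increases strictly with $\alpha$. For large $n$ there is therefore an $l\equiv n\pmod2$ such that $\kappa_0<\kappa_l'$ at one end of our interval and $\kappa_0>\kappa_l''$ at the other. At some $\alpha$ in between, $\kappa_0=(\kappa_l'+\kappa_l'')/2$.

This gap cannot be closed. If it were, the periodic solution $f_+$ and two independent solutions $g_1,g_2$ of (5.4−) would give two solutions $f_+g_1$ and $f_+g_2$ in $H_n$. Their ratio $R=g_1/g_2$ would be a nonconstant rational function of $\tan\vartheta$ with $X_+R=0$. Then $u_+=R_s/R_\vartheta$ would be rational in $\tan\vartheta$. But at a turning point $u_+=\sqrt q$ with $h_1\ne h_2$, which is not rational.

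Hence $(-1)^nD_->2=D_+$ at $\kappa_0$, while $(-1)^nD_-=2<D_+$ at $\kappa_l''$. In between there is a $\kappa$ with $D_+=(-1)^nD_->2$. It gives an exponentially growing wave of degree $n$, and the proof is complete.

## VI. Stationary and elongated condensates as limiting cases

**a. Steady rotation.** With (2.2) we have $L=(u+\Omega)(u-h/\Omega)$. For $\Omega>0$ the roots are $u_-=-\Omega$ and $u_+=q/\Omega$, and $-X_-$ is the time derivative in the rotating frame. By (3.9) and (4.1), the mode frequencies in that frame, measured in the time $s$, satisfy
$$
\omega^2=N\Omega^2+\kappa\Omega,\qquad c^2=4\omega^2w(-\Omega)^2 .\tag{6.1}
$$
Together with (4.2) and (4.6), this solves the planar version of the eigenvalue problem of Ref. [7] for every degree.

**b. Equilibrium.** Let $\Omega\to0$ with the eigenvalues $h_1\ne h_2$ of $h$ fixed, and rescale $u$ and $\kappa$ by $1/\Omega$. The quartic tends to $u^2(u-h_1)(u-h_2)$, and (3.9) becomes $\hat Gf=\omega^2f$. This is the planar form of the problem of Ref. [2].

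Its $n+1$ eigenfunctions have $\omega^2>0$ and can be chosen even or odd about a principal axis. Their squares are then polynomials $w(q)$ which solve the limit of (4.2). Since $\kappa$ determines $w$, the $n+1$ eigenvalues are distinct. The limiting recursion is tridiagonal with nonzero off-diagonal elements, so $w(0)\ne0$.

By (6.1), the completeness conditions of Sec. IVc hold for small $\Omega$. They are algebraic conditions, so they hold for all but finitely many $\Omega$.

**c. Elongated clouds.** For a three-dimensional cloud with a third semi-axis $a_3$ along a fixed direction, $h$ acquires the entry $a_1a_2/(2a_3^2)$. In the limit of infinite elongation this entry vanishes, and $a_3$ is constant on the transverse time scale. The transverse motion then obeys (1.2) after a change of units.

Each slice $y_3=\text{const}$ obeys (1.3) in the variable $y_\perp/\sqrt{1-y_3^2}$. From the planar modes $\psi_n$ of degree $n$ we obtain
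$$
y_3^{\,j}\,(1-y_3^2)^{n/2}\,\psi_n\!\Big(\frac{y_\perp}{\sqrt{1-y_3^2}},\,s\Big),\qquad j=0,1,2,\dots
$$
These are polynomials, because $\psi_n$ has parity $(-1)^n$. They span all polynomial waves whenever the planar modes do, so the results of Sec. V carry over.

## VII. Conclusion

In planar and infinitely elongated geometry, the exact solvability of sound in an anisotropic condensate does not require equilibrium. It follows from the shape equations (2.1), which hold for all scaling motions in circular traps and for steady rotation in anisotropic ones. The modes are given by (3.1) and (4.6), and their parameters by the constant matrix problem (4.2). This replaces the numerical integration of a time-dependent system in each degree by algebra and quadratures. It also yields statements about all degrees at once, such as the density of unstable amplitudes.

All statements concern the linearized Thomas-Fermi equations. In a real condensate they apply to wavelengths above the healing length and the surface thickness. The low-degree threshold (5.3) is therefore better suited to experiment than the high-degree instabilities of Sec. Vc. Whether a moving cloud with three comparable axes admits a similar separation remains open.
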